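\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm, 22cm}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\UU}{\mathcal{U}_{[m,M]}}
\newcommand{\WW}{\mathbf{W}^{1,1}}
\newcommand{\LL}{\mathbf{L}^{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Short proofs of the BV bound and the metric entropy estimates
for Hamilton-Jacobi equations with uniformly directionally convex Hamiltonian}
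\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bianchini, Dutta and Nguyen proved that, for the equation
\[
u_t+H(D_xu)=0,\qquad (t,x)\in(0,\infty)\times\R^d,
\]
with a coercive, uniformly directionally convex Hamiltonian, the characteristic
speed $DH(D_xu(t,\cdot))$ has locally bounded variation. They also estimated the
metric entropy of the solutions in $\WW_{\rm loc}$ from above and from below.
We give short, self-contained proofs of both theorems. For the BV bound, we replace
the minimizer in the Hopf-Lax formula by an exponentially weighted average. The
Jacobian of this average is a covariance matrix, and directional convexity bounds
its norm by its trace. For the lower entropy estimate, we place small cones in the
initial datum and use finite speed of propagation, so that no controllability
result is needed.
\end{abstract}

\section{Introduction}

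We are concerned with the Cauchy problem
\begin{equation}\label{HJ}
u_t(t,x)+H\big(D_xu(t,x)\big)=0,\qquad u(0,\cdot)=u_0,\qquad (t,x)\in(0,\infty)\times\R^d,
\end{equation}
for a Lipschitz function $u_0$, under the standing assumption
\begin{itemize}
\item[\bf (H1)] $H\in\mathcal{C}^1(\R^d)$ is strictly convex, and $H(p)/|p|\to+\infty$ as $|p|\to\infty$.
\end{itemize}
Let $L$ be the Legendre transform of $H$. The viscosity solution of \eqref{HJ}, in
the sense of \cite{CL}, is given by the Hopf-Lax formula
\begin{equation}\label{HL}
u(t,x)=S_tu_0(x)=\min_{y\in\R^d}\left\{u_0(y)+tL\left(\frac{x-y}{t}\right)\right\}.
\end{equation}
The map $S_t$ has a regularizing effect for $t>0$. Following Lax, one can measure
this effect by the $\ve$-entropy of Kolmogorov and Tikhomirov \cite{KT}.

\begin{definition}
For a subset $F$ of a metric space $E$, let $\mathcal{N}_\ve(F|E)$ be the least
number of sets of diameter at most $2\ve$ that cover $F$. The $\ve$-entropy of $F$
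is $\mathcal{H}_\ve(F|E):=\log_2\mathcal{N}_\ve(F|E)$.
\end{definition}

Entropy estimates for scalar conservation laws go back to De Lellis and Golse
\cite{DLG} and to Ancona, Glass and Nguyen \cite{AGN}. For \eqref{HJ} with a strongly
convex Hamiltonian, Ancona, Cannarsa and Nguyen \cite{ACN} showed that the entropy in
$\WW$ has order $\ve^{-d}$. Bianchini, Dutta and Nguyen \cite{BDN} replaced strong
convexity by uniform directional convexity:
\begin{itemize}
\item[\bf (H2)] For each $r>0$, one has
\[
\lambda_r:=\inf_{p\neq p'\in\Bb(0,r)}
\frac{\langle DH(p)-DH(p'),\,p-p'\rangle}{|DH(p)-DH(p')|\,|p-p'|}>0.
\]
\end{itemize}
The purpose of this note is to give simpler proofs of the two main theorems of
\cite{BDN}. The first concerns the slope of the backward characteristics,
\[
\bb(t,x):=DH\big(D_xu(t,x)\big),
\]
which is defined for a.e.\ $x$. We set
\[
\Lambda_r:=\max_{|p|\le r}|DH(p)|,\qquad \gamma_M:=\sup_{r>M}\lambda_r .
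\]

\begin{theorem}[\cite{BDN}]\label{T1}
Let {\bf (H1)}-{\bf (H2)} hold, and let $t>0$ and $\Lip[u_0]\le M$. Then
$\bb(t,\cdot)\in BV_{\rm loc}(\R^d,\R^d)$, and for every bounded open set $\Omega$
of finite perimeter,
\begin{equation}\label{BV}
|D_x\bb(t,\cdot)|(\Omega)\le\frac1{\gamma_M}\left(\Lambda_M+\frac{\diam(\Omega)}{t}\right)
\mathcal{H}^{d-1}(\partial\Omega)+\frac{\sqrt d}{t}\,|\Omega| .
\end{equation}
\end{theorem}

In \cite{BDN}, the minimum in \eqref{HL} is restricted to a lattice. This divides
$\R^d$ into curved cells, and the derivative of the approximate slope is computed
from its jumps across their interfaces. We keep the strategy of \cite{BDN}, which is
to bound the full derivative by the divergence, but we use a $\mathcal{C}^1$
approximation. Let $Y_\theta(x)$ be the mean of $y$ for the weight $e^{-f/\theta}$,
where $f$ is the expression in braces in \eqref{HL}. One differentiation gives
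\[
DY_\theta=\frac{t}{2\theta}\,\mathbb{E}\Big[\big(DH(p)-DH(p')\big)\otimes(p-p')\Big],
\]
where $p,p'$ are independent copies of $DL((x-y)/t)$. Assumption {\bf (H2)} says
precisely that the norm of the matrix in brackets is controlled by its trace, and
this property survives averaging. Exponentially weighted averages were used by Hopf
\cite{Hopf} and Lax \cite{Lax} to derive the explicit formula for scalar conservation
laws. Covariance formulas for their derivatives are a standard tool in entropic
optimal transport, see for instance Chewi and Pooladian \cite{CP}. Our contribution
is to combine such a formula with {\bf (H2)}.

To state the second theorem, fix $m,M,R,T>0$ and put $\square_R:=(-R,R)^d$ and
\[
\UU:=\big\{u_0:\ |u_0(0)|\le m,\ \Lip[u_0]\le M\big\}.
\]
Let $S_{T,R}(\UU)$ consist of the restrictions to $\square_R$ of the functions
$S_Tu_0$ with $u_0\in\UU$. For $0<s\le M$, define
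\begin{align*}
\Psi_M(s)&:=s\cdot\min\left\{\frac{|DH(p)-DH(p')|}{|p-p'|}:\ p,p'\in\Bb(0,M),\ |p-p'|\ge s\right\},\\
\Phi_M(s)&:=s\cdot\min_{\bar p\in\Bb(0,M-s/2)}\ \max_{p\in\Bb(\bar p,s/2)}\|D^2H(p)\|,
\end{align*}
where $\|\cdot\|$ is the operator norm and the second definition requires
$H\in\mathcal{C}^2$.

\begin{theorem}[\cite{BDN}]\label{T2}
Let $H\in\mathcal{C}^2(\R^d)$ satisfy {\bf (H1)}-{\bf (H2)}. There are constants
$C_1,C_2,R_1,R_2>0$, independent of $\ve$, such that for all small $\ve>0$,
\begin{equation}\label{ent}
C_1\,\Phi_M\!\left(\frac{\ve}{R_1}\right)^{-d}\le
\mathcal{H}_\ve\Big(S_{T,R}(\UU)\,\Big|\,\WW(\square_R)\Big)\le
C_2\,\Psi_M\!\left(\frac{\ve}{R_2}\right)^{-d}.
\end{equation}
\end{theorem}

For the upper estimate we follow the route of \cite{BDN}, with a direct count in
place of the entropy estimate for BV functions quoted there from \cite{DN}. The lower
estimate is obtained in \cite{BDN} by showing that the equation preserves
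semiconvexity, reversing time, and applying a packing result for semiconcave
functions from \cite{ACN}. None of these steps is needed here. We solve the equation
forward from data with small conical dips, and check from \eqref{HL} that the dips
are still present and disjoint at time $T$. The final count over families of bumps
is classical, see \cite{KT,ACN}. This proof does not use {\bf (H2)}. When {\bf (H2)}
holds, it also gives the lower estimate with $\Psi_M$ in place of $\Phi_M$
(Remark \ref{sharp}).

Section 2 lists the standard facts that we use. Theorem \ref{T1} is proved in
Section 3 and Theorem \ref{T2} in Section 4.

\section{Notation and preliminaries}

We write $B(x,r)$ and $\Bb(x,r)$ for open and closed balls, $|E|$ for the Lebesgue
measure of a set $E$, $g_E$ for the mean of $g$ over $E$, and $\Lip[g]$ for the
Lipschitz constant of $g$. Matrices carry the Euclidean norm $|\cdot|$, so that
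\[
|a\otimes a'|=|a|\,|a'|,\qquad \tr(a\otimes a')=\langle a,a'\rangle,\qquad |\mathbf{I}_d|=\sqrt d .
\]

\subsection{Functions of bounded variation}

We need three standard facts. The first two are in \cite[Chapter 3]{AFP}. The third
is \cite[Theorem 3.2]{AD}, extended to $BV$ by smooth approximation.
\begin{itemize}
\item (Lower semicontinuity) If $\Omega$ is open and $g_n\to g$ in $\LL(\Omega)$, then
$|Dg|(\Omega)\le\liminf_n|Dg_n|(\Omega)$.
\item (Gauss-Green) If $\Omega$ is bounded and has finite perimeter $P(\Omega)$, then
$P(\Omega)\le\mathcal{H}^{d-1}(\partial\Omega)$ and
\begin{equation}\label{GG}
\int_\Omega\dive X\,dx\le P(\Omega)\cdot\max_{\partial\Omega}|X|
\qquad\text{for all }X\in\mathcal{C}^1(\R^d,\R^d).
\end{equation}
\item (Poincar\'e) If $G$ is an open box and $g\in BV(G)$, then
\begin{equation}\label{Poin}
\int_G|g-g_G|\,dx\le\frac{\diam(G)}{2}\,|Dg|(G).
\end{equation}
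\end{itemize}

\subsection{The Hopf-Lax semigroup}

Under {\bf (H1)}, the function $L$ is superlinear and of class $\mathcal{C}^1$, and
$DL$ is the inverse of $DH$. Moreover,
\begin{equation}\label{Young}
L(q)-\langle p,q\rangle+H(p)\ge0,\qquad\text{with equality when }q=DH(p),
\end{equation}
see \cite[Appendix A.2]{CS}. Writing $y=x-tq$ in \eqref{HL} shows that
$\Lip[S_tu_0]\le\Lip[u_0]$. The next lemma is well known.

\begin{lemma}\label{min}
Let $y$ be a minimizer in \eqref{HL}, and set $p:=DL((x-y)/t)$, so that $x-y=tDH(p)$.
\begin{itemize}
\item[(i)] If $\Lip[u_0-\langle\bar p,\cdot\rangle]\le\kappa$, then $|p-\bar p|\le\kappa$.
In particular, $|p|\le\Lip[u_0]$.
\item[(ii)] If $S_tu_0$ is differentiable at $x$, then its gradient there is $p$. Hence
the minimizer is unique and equals $x-t\bb(t,x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e$ be a unit vector. Comparing $y$ with $y+he$ as $h\downarrow0$ gives
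\[
0\le u_0(y+he)-u_0(y)-h\langle p,e\rangle+o(h)\le h\big(\kappa-\langle p-\bar p,e\rangle\big)+o(h),
\]
which proves (i). For (ii), the $\mathcal{C}^1$ function $u_0(y)+tL((\cdot-y)/t)$
touches $S_tu_0$ from above at $x$.
\end{proof}

\section{BV bound on $\bb(t,\cdot)$}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Write $v:=S_tu_0$ and $Y(x):=x-t\bb(t,x)$, and set
\[
f(x,y):=u_0(y)+tL\left(\frac{x-y}{t}\right),\qquad
p(x,y):=D_xf(x,y)=DL\left(\frac{x-y}{t}\right).
\]
Fix $r>M$ and a closed ball $K$ of positive radius that contains $\Bb(x,t\Lambda_M)$
for every $x\in\Ob$. By Lemma \ref{min}(i), $K$ contains all minimizers of $f(x,\cdot)$
for $x\in\Ob$. For $\theta>0$, define probability measures on $K$ and their means by
\[
d\mu^\theta_x(y):=\frac{e^{-f(x,y)/\theta}\,dy}{\int_Ke^{-f(x,z)/\theta}\,dz},\qquad
Y_\theta(x):=\int_Ky\,d\mu_x^\theta(y).
\]
Since $f$ and $D_xf$ are continuous, $Y_\theta\in\mathcal{C}^1(\R^d,\R^d)$. Below,
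$o(\cdot)$ refers to the limit $\theta\to0$.

\medskip\noindent{\bf Step 1.} We first apply Laplace's method. Let $\delta>0$. As $f$
is uniformly continuous on $\Ob\times K$, the inequality $f(x,\cdot)\le v(x)+\delta$
holds on the intersection of $K$ with a ball of fixed radius centered at a minimizer.
This intersection has measure at least some $c_\delta>0$ independent of $x\in\Ob$. Hence
\begin{equation}\label{Lap}
\mu_x^\theta\big\{y:\ f(x,y)\ge v(x)+2\delta\big\}\le\frac{|K|}{c_\delta}\,e^{-\delta/\theta},
\qquad x\in\Ob .
\end{equation}
For a.e.\ $x\in\Omega$, the only minimizer is $Y(x)$, by Rademacher's theorem and
Lemma \ref{min}(ii). For such $x$, \eqref{Lap} shows that $\mu^\theta_x$ concentrates
at $Y(x)$. Since $Y_\theta$ takes values in $K$, it follows that
\begin{equation}\label{conv}
Y_\theta\to Y\quad\text{in }\LL(\Omega).
\end{equation}
Next, by Lemma \ref{min}(i), the continuous function $f(x,y)-v(x)$ is positive on the
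compact set $\{(x,y)\in\Ob\times K:|p(x,y)|\ge r\}$. It is therefore bounded below
there by some $2\delta>0$, and \eqref{Lap} gives
\begin{equation}\label{tail}
\sup_{x\in\Ob}\ \mu^\theta_x\big\{y:\ |p(x,y)|\ge r\big\}=o(\theta).
\end{equation}

\medskip\noindent{\bf Step 2.} Fix $x\in\Ob$ and abbreviate $\mu=\mu_x^\theta$,
$p=p(x,y)$ and $p'=p(x,y')$. Differentiating under the integral sign, we find
\begin{align*}
DY_\theta(x)&=\frac1\theta\left(\int y\,d\mu\otimes\int p\,d\mu-\int y\otimes p\,d\mu\right)\\
&=\frac1{2\theta}\iint(y'-y)\otimes(p-p')\,d\mu(y)\,d\mu(y').
\end{align*}
Because $x-y=tDH(p)$ and $x-y'=tDH(p')$, this reads
\[
DY_\theta(x)=\frac{t}{2\theta}\iint A\,d\mu\,d\mu,\qquad
A:=\big(DH(p)-DH(p')\big)\otimes(p-p').
\]
By {\bf (H2)}, we have $\lambda_r|A|\le\tr A$ whenever $|p|,|p'|\le r$. The remaining
pairs $(y,y')$ have measure $o(\theta)$ by \eqref{tail}, and $A$ is bounded on
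$\Ob\times K\times K$. Thus, uniformly on $\Ob$,
\begin{equation}\label{key}
\lambda_r|DY_\theta|\le\dive Y_\theta+o(1).
\end{equation}
Again by \eqref{tail}, and uniformly on $\Ob$,
\begin{equation}\label{disp}
|Y_\theta(x)-x|\le t\int|DH(p)|\,d\mu\le t\Lambda_r+o(1).
\end{equation}

\medskip\noindent{\bf Step 3.} Choose $x_0\in\Omega$. Integrate \eqref{key} over
$\Omega$, and apply \eqref{GG} to $X=Y_\theta-x_0$. By \eqref{disp}, we obtain
\[
\lambda_r\int_\Omega|DY_\theta|\,dx\le\big(t\Lambda_r+\diam(\Omega)\big)P(\Omega)+o(1).
\]
Let $\theta\to0$, using \eqref{conv} and lower semicontinuity, and then let
$r\downarrow M$. This yields
\[
\gamma_M\,|DY|(\Omega)\le\big(t\Lambda_M+\diam(\Omega)\big)P(\Omega).
\]
Since $\bb(t,x)=(x-Y(x))/t$ and $P(\Omega)\le\mathcal{H}^{d-1}(\partial\Omega)$, the
bound \eqref{BV} follows. Taking balls for $\Omega$ shows that
$\bb(t,\cdot)\in BV_{\rm loc}$.
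\end{proof}

\begin{remark}
The constants in \eqref{BV} are at least as good as the explicit ones in
\cite[Section 3]{BDN}. There $H$ is normalized by $H(0)=0$ and $DH(0)=0$, and the
constants are $\Lambda':=\max\{|q|:L(q)\le M|q|\}$ and $\lambda_r$ with
$r>\max_{|q|\le\Lambda'}|DL(q)|$. The normalization gives $H\ge0$, so that
$L(DH(p))\le M|DH(p)|$ for $|p|\le M$. Hence $\Lambda_M\le\Lambda'$, and every such $r$
exceeds $M$, which means that $\lambda_r\le\gamma_M$.
\end{remark}

\section{Metric entropy in $\WW$ for $S_T$}

In this section, $\mathcal{H}_\ve$ stands for the entropy in \eqref{ent}. By strict
convexity, $\Psi_M$ and $\Phi_M$ are positive on $(0,M]$. Both are $O(s)$, because
$\Psi_M(s)/s$ is nondecreasing and $D^2H$ is bounded on $\Bb(0,M)$.

\subsection{Upper estimate}

We begin with the classical entropy bound for bounded sets of $BV$ (see \cite{DN} for
explicit constants). As usual, it is proved by rounding averages on a grid. The
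letter $C$ denotes constants that may change from line to line.

\begin{lemma}\label{count}
Let $\mathcal{F}$ be the set of functions $g:\square_R\to[-V,V]$ with
$|Dg|(\square_R)\le V$. There is $C=C(d,R,V)$ such that, for every integer $n\ge1$, the
set $\mathcal{F}$ splits into at most $2^{Cn^d}$ classes of $\LL$-diameter at most $C/n$.
\end{lemma}

\begin{proof}
Divide $\square_R$ into $N=n^d$ equal cubes $Q$, and classify $g$ by the integers
$k_Q:=\lfloor ng_Q\rfloor$. By \eqref{Poin} on each cube, two functions in the same
class are at $\LL$-distance at most $C/n$.

To count the classes, arrange the cubes in $n^{d-1}$ rows parallel to the first axis.
If two consecutive cubes $Q,Q'$ form the open box $G$, then \eqref{Poin} gives
\[
|k_Q-k_{Q'}|\le1+\frac{n}{|Q|}\int_G|g-g_G|\,dx\le1+CN\,|Dg|(G).
\]
Each point lies in at most two such boxes, and the first integer of each row has
absolute value at most $nV+1$. So the first integers and the consecutive differences
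form a vector $a\in\mathbb{Z}^N$ with $\sum_i|a_i|\le CN$, and $a$ determines the class.
The number of such vectors is at most
\[
2^{CN}\sum_{a\in\mathbb{Z}^N}2^{-\sum_i|a_i|}=2^{CN}3^N.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of the upper estimate in Theorem \ref{T2}]
Here the constants depend only on $d,H,m,M,R,T$. Let $0<s\le M$ and
$n:=\lceil1/\Psi_M(s)\rceil$. Since $\Psi_M(s)\le Cs$, we have
\[
n\le C/\Psi_M(s),\qquad 1/s\le Cn .
\]
Let $v=S_Tu_0$ with $u_0\in\UU$. Then $\Lip[v]\le M$, and $v(0)=u_0(-Tq)+TL(q)$ for
some $|q|\le\Lambda_M$, so $|v|\le C$ on $\square_R$. By Theorem \ref{T1}, the $d$
components of $DH(Dv)$ lie in $\mathcal{F}$ for a fixed $V$. Classify $v$ by the
classes of these components in Lemma \ref{count} and by the integer
$\lfloor v_{\square_R}/s\rfloor$. The number of classes is at most
$(C/s)\,2^{Cn^d}\le2^{Cn^d}$.

The definition of $\Psi_M$ gives
\[
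|p-p'|\le s+\frac{s}{\Psi_M(s)}\,|DH(p)-DH(p')|,\qquad p,p'\in\Bb(0,M).
\]
Therefore, if $v$ and $\tilde v$ are in the same class,
\[
\|Dv-D\tilde v\|_{\LL(\square_R)}\le(2R)^ds+\frac{s}{\Psi_M(s)}\cdot\frac Cn\le Cs .
\]
Their means differ by at most $s$, so \eqref{Poin} yields
$\|v-\tilde v\|_{\WW(\square_R)}\le R_2s$ for a constant $R_2$. Taking $s=\ve/R_2$, we
conclude that $\mathcal{H}_\ve\le Cn^d\le C_2\Psi_M(\ve/R_2)^{-d}$.
\end{proof}

\subsection{Lower estimate}

The following proposition uses only {\bf (H1)}.

\begin{proposition}\label{low}
There is $c=c(d,R)>0$ with the following property. Let $\kappa>0$ and $0<\rho\le R/2$,
and suppose that $\Bb(\bar p,\kappa)\subset\Bb(0,M)$ and
\begin{equation}\label{osc}
T\,|DH(p)-DH(\bar p)|\le\rho\qquad\text{for all }p\in\Bb(\bar p,\kappa).
\end{equation}
Then $\mathcal{H}_\ve\ge\frac16\big(\frac{R}{4\rho}\big)^d$ for $0<\ve\le c\kappa$.
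\end{proposition}

\begin{proof}
{\bf 1.} Choose $N=\lfloor R/(2\rho)\rfloor^d\ge(R/(4\rho))^d$ disjoint open cubes
$Q_i\subset\square_R$ of side $4\rho$, with centers $z_i$. Put $\bar q:=DH(\bar p)$.
For $\sigma\in\{0,1\}^N$, define
\[
w_\sigma(z):=-\kappa\max_i\ \sigma_i\big(\rho-|z-z_i|\big)_+,\qquad
u_\sigma(y):=\langle\bar p,y\rangle+w_\sigma(y+T\bar q).
\]
Since $\Lip[w_\sigma]\le\kappa$, we have $u_\sigma-u_\sigma(0)\in\UU$. Let
$v_\sigma:=S_Tu_\sigma-u_\sigma(0)$ be the solution with this datum, and set
\[
g_\sigma(x):=S_Tu_\sigma(x)-\langle\bar p,x\rangle+TH(\bar p).
\]
Note that $Dv_\sigma=\bar p+Dg_\sigma$. With $y=x-Tq$, formula \eqref{HL} becomes
\[
g_\sigma(x)=\min_{q\in\R^d}\Big\{w_\sigma\big(x-T(q-\bar q)\big)
+T\big[L(q)-\langle\bar p,q\rangle+H(\bar p)\big]\Big\}.
\]
By \eqref{Young}, the term in square brackets is nonnegative and vanishes at
$q=\bar q$. By Lemma \ref{min}(i) and \eqref{osc}, every minimizer satisfies
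$T|q-\bar q|\le\rho$. Hence
\begin{equation}\label{sand}
\min_{|z-x|\le\rho}w_\sigma(z)\le g_\sigma(x)\le w_\sigma(x)\le0 .
\end{equation}

\medskip\noindent{\bf 2.} Suppose that $\sigma_i=1$ and $\tau_i=0$. By \eqref{sand},
$g_\tau=0$ on $Q_i$, while $g_\sigma=0$ on $\partial Q_i$ and $|g_\sigma|\ge|w_\sigma|$
on $Q_i$. Integrating along lines parallel to the first axis, we get
\[
\int_{Q_i}|Dv_\sigma-Dv_\tau|=\int_{Q_i}|Dg_\sigma|\ge\frac1{4\rho}\int_{Q_i}|g_\sigma|
\ge\frac1{4\rho}\int_{Q_i}|w_\sigma|=c_d\,\kappa\rho^d,
\]
where $c_d>0$ depends only on $d$. So if $\sigma$ and $\tau$ differ in more than $N/4$
places, then
\[
\|v_\sigma-v_\tau\|_{\WW(\square_R)}>c_d\,\kappa\rho^dN/4\ge2c\kappa\ge2\ve,
\qquad c:=\tfrac18c_d(R/4)^d .
\]
Thus a set of diameter at most $2\ve$ contains $v_\sigma$ for at most
\[
\sum_{k\le N/4}\binom Nk\le3^{N/4}\Big(1+\frac13\Big)^N\le2^{5N/6}
\]
of the $2^N$ values of $\sigma$. This proves that $\mathcal{H}_\ve\ge N/6$.
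\end{proof}

\begin{proof}[\bf Proof of the lower estimate in Theorem \ref{T2}]
Let $R_1:=c/2$ and $s:=\ve/R_1$, and let $\bar p$ attain the minimum in the definition
of $\Phi_M(s)$. By the mean value inequality, \eqref{osc} holds with $\kappa=s/2$ and
$\rho=T\Phi_M(s)/2$. We have $\ve=c\kappa$, and $\rho\le R/2$ when $\ve$ is small.
Proposition \ref{low} gives
\[
\mathcal{H}_\ve\ge\frac16\left(\frac{R}{2T}\right)^d\Phi_M\!\left(\frac{\ve}{R_1}\right)^{-d}.\qedhere
\]
\end{proof}

We close with a complement that is not needed for Theorem \ref{T2}. It rests on a
local form of the quasisymmetry of $\delta$-monotone maps, due to Kovalev \cite{Kov},
which we verify directly.

\begin{remark}\label{sharp}
Under {\bf (H1)}-{\bf (H2)} alone, there are $C_2,C_3,R_2,R_3>0$ such that, for small $\ve$,
\[
C_3\,\Psi_M(\ve/R_3)^{-d}\le\mathcal{H}_\ve\le C_2\,\Psi_M(\ve/R_2)^{-d}.
\]
\end{remark}

\begin{proof}
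The proof of the upper estimate did not use $H\in\mathcal{C}^2$. For the lower one, put
$\lambda:=\lambda_M$. Let $p_1,p_2$ attain the minimum in $\Psi_M(s)$, and let $e$ be the
unit vector along $p_2-p_1$. Cut $[p_1,p_2]$ into $\lfloor|p_2-p_1|/s\rfloor$ equal
segments. One of them, say $[a,a']$ with $a'-a$ along $e$, satisfies
\[
|a'-a|\ge s,\qquad \langle DH(a')-DH(a),e\rangle\le2\Psi_M(s).
\]
Let $E:=\Bb(0,M)\cap\Bb\big(\frac{a+a'}2,\frac{\lambda s}8\big)$. For $p\in E$, the unit
vectors along $p-a$ and $a'-p$ are within $\lambda/2$ of $e$. So {\bf (H2)} gives
\[
\langle DH(p)-DH(a),e\rangle\ge\frac\lambda2|DH(p)-DH(a)|,\qquad
\langle DH(a')-DH(p),e\rangle\ge0 .
\]
Adding these, we find $|DH(p)-DH(a)|\le4\Psi_M(s)/\lambda$ on $E$. Since $E$ contains a
closed ball of radius $\kappa=\lambda s/16$, Proposition \ref{low} applies for small $s$
with $\rho=8T\Psi_M(s)/\lambda$. It remains to take $R_3=c\lambda/16$ and $s=\ve/R_3$.
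\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} G. Acosta and R. G. Dur\'an, An optimal Poincar\'e inequality in $L^1$ for
convex domains, {\it Proc. Amer. Math. Soc.} {\bf 132} (2004), 195--202.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, {\it Functions of Bounded Variation
and Free Discontinuity Problems}, Clarendon Press, Oxford, 2000.

\bibitem{ACN} F. Ancona, P. Cannarsa and K. T. Nguyen, Quantitative compactness estimates
for Hamilton-Jacobi equations, {\it Arch. Ration. Mech. Anal.} {\bf 219} (2016), 793--828.

\bibitem{AGN} F. Ancona, O. Glass and K. T. Nguyen, Lower compactness estimates for scalar
balance laws, {\it Comm. Pure Appl. Math.} {\bf 65} (2012), 1303--1329.

\bibitem{BDN} S. Bianchini, P. Dutta and K. T. Nguyen, Metric entropy for Hamilton-Jacobi
equation with uniformly directionally convex Hamiltonian, arXiv:2012.10577.

\bibitem{CS} P. Cannarsa and C. Sinestrari, {\it Semiconcave Functions, Hamilton-Jacobi
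Equations, and Optimal Control}, Birkh\"auser, Boston, 2004.

\bibitem{CP} S. Chewi and A.-A. Pooladian, An entropic generalization of Caffarelli's
contraction theorem via covariance inequalities, arXiv:2203.04954.

\bibitem{CL} M. G. Crandall and P.-L. Lions, Viscosity solutions of Hamilton-Jacobi
equations, {\it Trans. Amer. Math. Soc.} {\bf 277} (1983), 1--42.

\bibitem{DLG} C. De Lellis and F. Golse, A quantitative compactness estimate for scalar
conservation laws, {\it Comm. Pure Appl. Math.} {\bf 58} (2005), 989--998.

\bibitem{DN} P. Dutta and K. T. Nguyen, Covering numbers for bounded variation functions,
{\it J. Math. Anal. Appl.} {\bf 468} (2018), 1131--1143.

\bibitem{Hopf} E. Hopf, The partial differential equation $u_t+uu_x=\mu u_{xx}$,
{\it Comm. Pure Appl. Math.} {\bf 3} (1950), 201--230.

\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov, $\ve$-entropy and $\ve$-capacity of
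sets in functional spaces, {\it Uspekhi Mat. Nauk} {\bf 14} (1959), 3--86.

\bibitem{Kov} L. V. Kovalev, Quasiconformal geometry of monotone mappings,
{\it J. London Math. Soc.} {\bf 75} (2007), 391--408.

\bibitem{Lax} P. D. Lax, Hyperbolic systems of conservation laws II,
{\it Comm. Pure Appl. Math.} {\bf 10} (1957), 537--566.

\end{thebibliography}
\end{document}
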